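\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\og}{\overline g}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

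\numberwithin{equation}{section}

\begin{document}

\title[Residueless differentials and the KP equation]{From residueless meromorphic differentials to the KP hierarchy through the KP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buryak, Rossi and Zvonkine that identifies the KP hierarchy with a reduction of the double ramification hierarchy of residueless meromorphic differentials. Four intersection numbers, on $\oM_{0,4}$ and $\oM_{1,3}$, show that the reduction contains the KP equation. Compatibility with this one equation then determines all the flows, including their linear terms. We also prove the underlying splitting formula by a local computation at a node, without multiscale differentials.
\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

Smooth curves carrying a meromorphic differential with prescribed orders at the marked points, and with no residues, form a locus in $\cM_{g,n}$ whose closure in $\oM_{g,n}$ is denoted by $\oH^{\res}_g(\alpha_1,\ldots,\alpha_n)$. Buryak, Rossi and Zvonkine \cite{BRZ24} showed that the classes of these closures form a partial cohomological field theory (CohFT), to which the double ramification (DR) hierarchy construction of \cite{Bur15} applies. Their main theorem \cite[Theorem~3.5]{BRZ24} says that the part of this hierarchy coming from differentials with two zeros becomes the Kadomtsev--Petviashvili (KP) hierarchy after an explicit change of variables.\\

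The proof in \cite{BRZ24} computes, for both hierarchies, three coefficients in each of the infinitely many components of the second flow. It then recovers all other coefficients by a long elimination in the commutativity relations. Klompenhouwer and Velstra \cite{KV25} proved a spin analogue. They reconstruct the BKP hierarchy from its first nontrivial equation and the dispersionless linear terms of all the flows, and they point out that their argument adapts to KP and needs less input than that of \cite{BRZ24}. More recently, Rossi \cite{Ros26} identified a reduction of the DR hierarchy of the relative projective line with the 2D-Toda hierarchy. He obtains the linear terms of two flows from a family of DR integrals known in all genera, and fixes the nonlinear terms by induction on the polynomial degree, using the linearized scalar 2D-Toda equation.\\

In this paper we give a simpler proof of the theorem of \cite{BRZ24}. It rests on a single identity, equation~\eqref{eq:key}, which says that every flow commutes with the linear operator appearing in the KP equation. The quadratic part of this identity forces the dispersion law of each flow to satisfy $\Omega(p,q)=\Omega(p,r)+\Omega(r,q)$, and this gives all the linear terms with no further intersection theory. The higher parts of the same identity are a recursion for the nonlinear terms. No elimination is needed, and on each side only one equation has to be computed in full.\\

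The recursion for the nonlinear terms is the KP counterpart of the argument of \cite{Ros26}, which is the work closest to ours in method. The functional equation for $\Omega$ comes from the theory of degenerative dispersion laws of Zakharov and Schulman \cite{ZS80}. We derive it in the symbolic calculus of Gel'fand and Dikii \cite{GD75}, in a form close to the one used by Wang \cite{Wan06} in $2+1$ dimensions.\\

In Section~\ref{section:cycles} we prove the partial CohFT property, replacing the multiscale compactification used in \cite{BRZ24} by a normal form at a separating node. Section~\ref{section:DR} recalls the DR hierarchy. The main result, Theorem~\ref{theorem:main}, is stated and proved in Section~\ref{section:KP}.\\

No statement of \cite{BRZ24}, \cite{KV25} or \cite{Ros26} is used in the proofs. Apart from basic facts on stable curves, we quote the dimension formula~\eqref{eq:codim}, the properties of the DR cycle listed in Section~\ref{section:DR}, the commutativity of the DR flows of an arbitrary partial CohFT, and the commutativity of the KP flows.\\

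\noindent{\bf Notation and conventions.}
\begin{itemize}
\item Cohomology has complex coefficients. A closed substack of $\oM_{g,n}$ is taken with its reduced structure, and its fundamental class is identified with the Poincar\'e dual class.

\medskip

\item Local statements on $\oM_{g,n}$ are made in the base of a universal deformation. The letter $\Delta$ denotes a small disc around $0\in\mbC$, which we shrink when necessary.

\medskip

\item For a sequence of variables $y_1,y_2,\ldots$ we put $\cR_y:=\mbC[y_\alpha^{(k)}]_{\alpha\ge1,\,k\ge0}$, where $y_\alpha^{(0)}=y_\alpha$. This ring carries the derivation $\pd_x y_\alpha^{(k)}:=y_\alpha^{(k+1)}$ and the grading $\deg y_\alpha^{(k)}:=\alpha+1+k$. The subring generated by the $y_\gamma^{(k)}$ with $\gamma\le\alpha$ is denoted by $\cR_y^{\le\alpha}$.
\end{itemize}

\bigskip

\section{Cycles of residueless meromorphic differentials}\label{section:cycles}

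\subsection{Residueless differentials}

Let $2g-2+n>0$ and $\alpha_1,\ldots,\alpha_n\in\mbZ$.

\begin{definition}
The closed substack $\cH^{\res}_g(\alpha_1,\ldots,\alpha_n)\subset\cM_{g,n}$ consists of the curves $(C;x_1,\ldots,x_n)$ such that $\sum\alpha_ix_i$ is the divisor of a meromorphic differential all of whose residues are zero. Its closure in $\oM_{g,n}$ is $\oH^{\res}_g(\alpha_1,\ldots,\alpha_n)$.
\end{definition}

The differential is unique up to a constant factor. The locus is empty if $\sum\alpha_i\ne2g-2$ or if some $\alpha_i$ equals $-1$. By the existence of period coordinates (see \cite[Section~4.1]{CMZ22}), every component has codimension
\begin{equation}\label{eq:codim}
g-1+\#\{i\mid\alpha_i<0\}.
\end{equation}
A differential with only one pole has no residue, and so
\begin{equation}\label{eq:three points}
[\oH^{\res}_0(\alpha,\beta,-\alpha-\beta-2)]=1\in H^0(\oM_{0,3}),\qquad\alpha,\beta\ge0.
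\end{equation}

\subsection{Residueless differentials near a separating node}

Suppose that $\sum\alpha_i=2g-2$. Consider a gluing map $\sigma\colon\oM_{g_1,|I|+1}\times\oM_{g_2,|J|+1}\to\oM_{g,n}$, where $g_1+g_2=g$ and $I\sqcup J=\{1,\ldots,n\}$. Put $\kappa:=2g_1-1-\sum_{i\in I}\alpha_i$ and
$$
\cH:=\cH^{\res}_g(\alpha_1,\ldots,\alpha_n),\qquad\cH_1:=\cH^{\res}_{g_1}(\alpha_I,\kappa-1),\qquad\cH_2:=\cH^{\res}_{g_2}(\alpha_J,-\kappa-1).
$$
By an \emph{arc} at $(C_1,C_2)$ we mean a family of stable curves $\cC\to\Delta$ whose central fiber is $\sigma(C_1,C_2)$ and whose fibers over $s\ne0$ lie in $\cH$.

\begin{lemma}\label{lemma:node}
If there is an arc $\cC$ at $(C_1,C_2)$, then $\kappa\ne0$. Moreover, near the node joining $C_1$ to $C_2$ the family has the form $zw=s^k$, where $k\ge1$ and $z$, $w$ restrict to coordinates on $C_1$, $C_2$, and for $s\ne0$ the residueless differential is proportional to
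\begin{equation}\label{eq:normal form}
d(z^\kappa)=s^{k\kappa}d(w^{-\kappa}).
\end{equation}
Replacing the neck $zw=s^k$ by two discs with coordinates $z$ and $w$, marked at their centers, cuts $\cC$ into two families $\cC_1$, $\cC_2$. The central fiber of $\cC_i$ is $C_i$, and its other fibers lie in $\cH_i$.
\end{lemma}
\begin{proof}
The direct image of $\omega_{\cC/\Delta}(-\sum\alpha_ix_i)$ on $\Delta$ is torsion free of rank one, hence free. A generator $\omega$ restricts to a nonzero residueless differential on each smooth fiber. Near the node, $\cC$ is a normal surface $XY=s^k$, with the $X$-axis contained in $C_1$. There $\omega=F\,dX/X$, where $F$ is holomorphic and has no zeros outside the central fiber.

Let $m$ be the winding number of $F$ along the vanishing cycle $|X|=\mathrm{const}$ of a smooth fiber. Choose $l$ so that $G:=s^{-l}X^{-m}F$ has order $0$ along the $X$-axis, and let $j$ be the order of $G$ along the $Y$-axis. Since $X$ has order $k$ along the $Y$-axis, $G^kX^{-j}$ has trivial divisor and is a unit. Its winding number $-j$ is therefore zero, so $G$ is a unit. Write
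$$
G=\sum_{i\ge0}b_i(s)X^i+\sum_{i<0}b_i(s)Y^{-i},\qquad b_0(0)\ne0.
$$
The vanishing cycle separates the fiber and $\omega$ has no residues, so the period of $\omega=s^lX^mG\,dX/X$ over this cycle is zero. This means that $b_{-m}=0$. In particular $m\ne0$. Dividing the $i$-th term of $G$ by $m+i$, for all $i\ne-m$, we get a unit $U$ such that $\omega=s^ld(X^mU)$ on the smooth fibers. The new coordinates $z:=XU^{1/m}$ and $w:=YU^{-1/m}$ satisfy
$$
zw=s^k,\qquad\omega=s^ld(z^m)=s^{l+km}d(w^{-m}).
$$
For $s\ne0$ these formulas extend $\omega$ over the two discs, without residues and with orders $m-1$ and $-m-1$ at the centers. The degree of a canonical divisor on a fiber of $\cC_1$ is $2g_1-2$, whence $m=\kappa$.
\end{proof}

Normal forms of this type, for nodes with arbitrary residues, appear in \cite[Section~4]{BCGGM18}. Our case is elementary because the differential has a primitive on the neck.

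\subsection{The partial cohomological field theory}

Let $\mbZ^\star:=\mbZ\setminus\{-1\}$, and let $V$ be the vector space with basis $\{e_\alpha\}_{\alpha\in\mbZ^\star}$ and metric $\eta(e_\alpha,e_\beta):=\delta_{\alpha+\beta,-2}$. The following statement is contained in \cite[Proposition~1.8]{BRZ24}. The plumbing construction in our proof is taken from there.

\begin{proposition}\label{proposition:CohFT}
The classes $c_{g,n}(\otimes_{i=1}^ne_{\alpha_i}):=[\oH^{\res}_g(\alpha_1,\ldots,\alpha_n)]$ form a partial CohFT on $(V,\eta)$ with unit $e_0$. That is, they are $S_n$-equivariant, $c_{0,3}(e_\alpha\otimes e_\beta\otimes e_0)=\eta(e_\alpha,e_\beta)$, and
\begin{align}
\pi^*[\oH^{\res}_g(\alpha_1,\ldots,\alpha_n)]&=[\oH^{\res}_g(\alpha_1,\ldots,\alpha_n,0)],\label{eq:unit}\\
\sigma^*[\oH]&=[\oH_1]\times[\oH_2],\label{eq:splitting}
\end{align}
where $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$ is the forgetful map and $\sigma$ is any gluing map as above.
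\end{proposition}
\begin{proof}
Equivariance is obvious, and the value of $c_{0,3}$ follows from \eqref{eq:three points}. The map $\pi$ is flat with reduced fibers. Hence the preimage of $\oH^{\res}_g(\alpha_1,\ldots,\alpha_n)$ is reduced and contains $\cH^{\res}_g(\alpha_1,\ldots,\alpha_n,0)$ as a dense subset, which gives \eqref{eq:unit}.\\

There is an arc at every point of $\sigma^{-1}(\oH)$, so $\sigma^{-1}(\oH)\subset\oH_1\times\oH_2$ by Lemma~\ref{lemma:node}. If $\kappa=0$, both sets are empty and \eqref{eq:splitting} holds. Otherwise we exchange the two factors if necessary and assume $\kappa>0$. Locally $\sigma$ is the embedding of a smooth divisor. It is thus enough to show that, for every smooth point $(C_1,C_2)$ of $\cH_1\times\cH_2$, the germ of $\oH$ at $\sigma(C_1,C_2)$ is smooth and meets this divisor transversally along $\cH_1\times\cH_2$.\\

Over a neighborhood $S$ of $(C_1,C_2)$ in $\cH_1\times\cH_2$, choose the two differentials holomorphically. Taking roots of their local primitives, we get coordinates $z_0$, $w_0$ at the points to be glued in which the differentials are $d(z_0^\kappa)$ and $d(w_0^{-\kappa})$. Replacing the node $z_0w_0=0$ by the neck $z_0w_0=\tau$ defines a map $S\times\Delta\to\oM_{g,n}$. It equals $\sigma$ for $\tau=0$, and $\tau$ is a smoothing parameter of the node. So its image is a smooth germ $W$ that meets the divisor transversally along $S$. We have $W\subset\oH$, because $d(z_0^\kappa)=\tau^\kappa d(w_0^{-\kappa})$ on the neck.\\

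If the germ of $\oH$ were larger than $W$, some arc at $(C_1,C_2)$ would not lie in $W$. Take any arc and apply Lemma~\ref{lemma:node}. On $\cC_2$, uniqueness of the differential gives $w_0^{-\kappa}=c(s)(w^{-\kappa}+e(s))$. Comparing Laurent expansions in $w$, we see that $c$ and $e$ are holomorphic and $c(0)\ne0$. Multiply $z$ and divide $w$ by the unit $(1+e(s)w^\kappa)^{1/\kappa}$. This preserves both $zw=s^k$ and the differential~\eqref{eq:normal form}, so we may cut $\cC$ using the new coordinates instead. The family $\cC_2$ is unchanged, since the new $w$ depends only on $s$ and the old $w$, and now $e=0$. Thus $w_0/w$ is an invertible function of $s$. The same is true of $z_0/z$ on the new family $\cC_1$, because $z_0^\kappa$ and $z^\kappa$ vanish at the same point and have proportional differentials. The arc is therefore obtained from $\cC_1$ and $\cC_2$ by inserting the neck $z_0w_0=\tau(s)$, where $\tau(s)$ is $s^k$ times a unit. Hence it lies in $W$.
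\end{proof}

\bigskip

\section{The DR hierarchy of residueless meromorphic differentials}\label{section:DR}

Let $\lambda_g\in H^{2g}(\oM_{g,n})$ be the top Chern class of the Hodge bundle. For integers $a_1,\ldots,a_n$ with sum zero, let $\DR_g(a_1,\ldots,a_n)\in H^{2g}(\oM_{g,n})$ be the double ramification cycle; $\DR_0=1$. Since $\lambda_g$ vanishes on the complement of the locus of curves of compact type, the product $\lambda_g\DR_g$ is given by Hain's formula \cite{Hai13} (see also \cite{JPPZ17}). We need two consequences.

First, $\lambda_g\DR_g(a_1,\ldots,a_n)$ is a homogeneous polynomial of degree $2g$ in the $a_i$. Second, on $\oM_{1,3}$ we have
\begin{equation}\label{eq:Hain}
\lambda_1\DR_1(-a,0,a)=a^2\lambda_1\left(\delta_0^{\{1,3\}}+\delta_0^{\{1,2,3\}}\right),
\end{equation}
where $\delta_0^I$ is the divisor of curves with a rational tail carrying the points labelled by $I$. Indeed, on compact type $\DR_1(-a,0,a)$ is the pullback of $\DR_1(-a,a)=a^2(\lambda_1+\delta_0^{\{1,2\}})$, and $\lambda_1^2=0$.\\

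Take formal variables $\eps$ and $u^\alpha_k$, for $\alpha\in\mbZ^\star$ and $k\ge0$, with $u^\alpha:=u^\alpha_0$ and $\pd_xu^\alpha_k:=u^\alpha_{k+1}$. Only the primary flows of the DR hierarchy play a role below. For the partial CohFT of Proposition~\ref{proposition:CohFT} they are
\begin{equation}\label{eq:DR flows}
\frac{\pd u^\alpha}{\pd t^\beta_0}=\pd_x\frac{\delta\og_{\beta,0}}{\delta u^{-\alpha-2}},\qquad\alpha,\beta\in\mbZ^\star,
\end{equation}
where the variational derivatives of the Hamiltonians $\og_{\beta,0}$ are the series
\begin{multline}\label{eq:fluxes}
\frac{\delta\og_{\beta,0}}{\delta u^\mu}=\sum_{g\ge0,\,n\ge1}\frac{\eps^{2g}}{n!}\sum_{\substack{\gamma_1,\ldots,\gamma_n\in\mbZ^\star\\k_1,\ldots,k_n\ge0}}u^{\gamma_1}_{k_1}\cdots u^{\gamma_n}_{k_n}\times\\
\times\Coef_{a_1^{k_1}\cdots a_n^{k_n}}\int_{\oM_{g,n+2}}\lambda_g\DR_g\Big(-\sum a_i,0,a_1,\ldots,a_n\Big)[\oH^{\res}_g(\mu,\beta,\gamma_1,\ldots,\gamma_n)].
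\end{multline}

The flows of a DR hierarchy commute pairwise. This was proved for CohFTs in \cite[Theorem~4.1]{Bur15} and for partial CohFTs in \cite{BDGR18}. By \cite[Section~3]{BR21} it remains true in countable rank, provided that the matrix of $\eta$ has a unique two-sided inverse and that, when $g$ and all insertions but one are fixed, $c_{g,n}$ is nonzero for only finitely many basis vectors in the remaining place. Both conditions hold here, the second because the orders must add up to $2g-2$. So the flows~\eqref{eq:DR flows} commute.

\bigskip

\section{Differentials with two zeros and the KP hierarchy}\label{section:KP}

\subsection{The reduced hierarchy}

We follow the construction of \cite{BRZ24}. Keep only the flows \eqref{eq:DR flows} with $\beta\ge0$, and set $u^\gamma_k=0$ for all $\gamma\ge0$ and $k\ge0$. This is consistent. Indeed, the equation for $u^\alpha$ with $\alpha\ge0$ involves \eqref{eq:fluxes} with $\mu<0$. If all the $\gamma_i$ are negative as well, then by \eqref{eq:codim} the integrand has complex degree $3g+n>\dim\oM_{g,n+2}$, and the integral vanishes.\\

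Rename the remaining variables and times by $u_\alpha^{(k)}:=u^{-\alpha-1}_k$ and $t^\beta:=t^{\beta-1}_0$, where $\alpha,\beta\ge1$. We obtain the commuting flows
\begin{equation}\label{eq:reduction}
\frac{\pd u_\alpha}{\pd t^\beta}=\pd_xP_{\alpha\beta},\qquad\alpha,\beta\ge1,
\end{equation}
with
\begin{multline*}
P_{\alpha\beta}=\sum_{g\ge0,\,n\ge1}\frac{\eps^{2g}}{n!}\sum_{\substack{\alpha_1,\ldots,\alpha_n\ge1\\k_1,\ldots,k_n\ge0}}u_{\alpha_1}^{(k_1)}\cdots u_{\alpha_n}^{(k_n)}\,\Coef_{a_1^{k_1}\cdots a_n^{k_n}}\int_{\oM_{g,n+2}}\lambda_g\times\\
\times\DR_g\Big(-\sum a_i,0,a_1,\ldots,a_n\Big)[\oH^{\res}_g(\alpha-1,\beta-1,-\alpha_1-1,\ldots,-\alpha_n-1)].
\end{multline*}
A nonzero term has $\sum k_i=2g$ and $\sum(\alpha_i+1)+2g=\alpha+\beta$. By the first equality the power of $\eps$ is the number of derivatives, so nothing is lost by setting $\eps=1$, which we do from now on. By the two equalities together, $P_{\alpha\beta}$ is an element of $\cR_u$ of degree $\alpha+\beta$. With \eqref{eq:three points} this gives
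\begin{equation}\label{eq:leading term}
P_{\alpha\beta}-u_{\alpha+\beta-1}\in\cR_u^{\le\alpha+\beta-2}.
\end{equation}

\subsection{The Miura transformation}

Put
$$
v_\alpha:=P_{1,\alpha},\qquad\alpha\ge1.
$$
By \eqref{eq:leading term} we have $v_\alpha-u_\alpha\in\cR_u^{\le\alpha-1}$. This change of variables is therefore invertible, and it identifies the graded rings $\cR_v$ and $\cR_u$.

\subsection{The KP hierarchy}

We use pseudo-differential operators $A=\sum_{i\le m}a_i\pd_x^i$ with coefficients in $\cR_f$, multiplied by the rule $\pd_x^i\circ a=\sum_{l\ge0}\binom{i}{l}(\pd_x^la)\pd_x^{i-l}$. As usual, $A_+:=\sum_{i\ge0}a_i\pd_x^i$, $A_-:=A-A_+$ and $\res A:=a_{-1}$. The KP hierarchy consists of the flows
\begin{equation}\label{eq:KP}
\frac{\pd L}{\pd T_\beta}=[(L^\beta)_+,L],\qquad\beta\ge1,\qquad L:=\pd_x+\sum_{i\ge1}f_i\pd_x^{-i},
\end{equation}
which commute pairwise \cite{Dic03}. Put
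$$
w_\alpha:=\res L^\alpha,\qquad\alpha\ge1.
$$
If $\pd_x$ is given degree $1$, then $L$ is homogeneous of degree $1$. Hence $\deg w_\alpha=\alpha+1$, and $\pd/\pd T_\beta$ raises the degree by $\beta$. The monomial $f_\alpha$ occurs in $w_\alpha$ once for each of the $\alpha$ factors of $L^\alpha$, so
\begin{equation}\label{eq:w triangular}
w_\alpha-\alpha f_\alpha\in\cR_f^{\le\alpha-1}.
\end{equation}
Thus the $w_\alpha$ can be used as dependent variables.

\subsection{The main result}

\begin{theorem}[{\cite[Theorem~3.5]{BRZ24}}]\label{theorem:main}
The substitution
$$
v_\alpha=-\frac1\alpha w_\alpha,\qquad t^\beta=\beta T_\beta,\qquad\alpha,\beta\ge1,
$$
transforms the reduced DR hierarchy \eqref{eq:reduction}, taken at $\eps=1$ and written in the variables $v_\alpha$, into the KP hierarchy \eqref{eq:KP} written in the variables $w_\alpha$.
\end{theorem}

We regard a flow as a derivation commuting with $\pd_x$.

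\begin{definition}
A sequence $D_1,D_2,\ldots$ of derivations of $\cR_v$ is \emph{admissible} if they commute with $\pd_x$ and with each other, $D_\beta$ raises the degree by $\beta$, and
\begin{align}
&D_\beta v_1=v_\beta^{(1)},&&\beta\ge1,\label{eq:A1}\\
&D_2v_\alpha-v_{\alpha+1}^{(1)}\in\cR_v^{\le\alpha},&&\alpha\ge1,\label{eq:A2}\\
&D_2v_2=\pd_x\Big(v_3+\frac12v_1^2-\frac1{12}v_1^{(2)}\Big).\label{eq:A3}
\end{align}
\end{definition}

\begin{remark}\label{remark:triangular}
It suffices to check \eqref{eq:A2} in any variables $y_\alpha$ such that $v_\alpha-y_\alpha\in\cR_y^{\le\alpha-1}$ for all $\alpha$. Indeed, in that case $\cR_y^{\le\alpha}=\cR_v^{\le\alpha}$, and \eqref{eq:A2} for the $y_\alpha$ implies $D_2\cR_y^{\le\alpha-1}\subset\cR_y^{\le\alpha}$. So $D_2v_\alpha\equiv D_2y_\alpha\equiv y_{\alpha+1}^{(1)}\equiv v_{\alpha+1}^{(1)}$ modulo the subspace $\cR_v^{\le\alpha}$.
\end{remark}

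In Steps 1 and 2 we check that both hierarchies are admissible. In Step 3 we show that there is only one admissible sequence.

\subsubsection{Step 1 of the proof: the reduced DR hierarchy is admissible}

Let $D_\beta:=\pd/\pd t^\beta$. Commutativity and homogeneity have already been established. Each monomial of $P_{\alpha\beta}$ has degree $\alpha+\beta$ and an even number of derivatives, so \eqref{eq:leading term} gives $v_1=u_1$ and $v_2=u_2$. Now \eqref{eq:A1} is the case $\alpha=1$ of \eqref{eq:reduction}, and \eqref{eq:A2} follows from \eqref{eq:leading term} and Remark~\ref{remark:triangular}. Since $D_2v_2=\pd_xP_{2,2}$ and $v_3=P_{1,3}$, equation \eqref{eq:A3} follows from the next lemma, which is the lowest case of the computations in \cite[Lemma~3.6]{BRZ24}.

\begin{lemma}
We have $P_{1,3}=u_3+\frac18u_1^{(2)}$ and $P_{2,2}=u_3+\frac12u_1^2+\frac1{24}u_1^{(2)}$.
\end{lemma}
\begin{proof}
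For $\alpha+\beta=4$ we have $P_{\alpha\beta}=u_3+\frac12A_{\alpha\beta}u_1^2+B_{\alpha\beta}u_1^{(2)}$, where $A_{\alpha\beta}$ is the number of points of $\cH^{\res}_0(\alpha-1,\beta-1,-2,-2)$. By \eqref{eq:Hain} and \eqref{eq:splitting},
\begin{align*}
B_{\alpha\beta}&=\int_{\oM_{1,3}}\lambda_1\left(\delta_0^{\{1,3\}}+\delta_0^{\{1,2,3\}}\right)[\oH^{\res}_1(\alpha-1,\beta-1,-2)]\\
&=\int_{\oM_{0,3}}[\oH^{\res}_0(\alpha-1,-2,1-\alpha)]\cdot\int_{\oM_{1,2}}\lambda_1[\oH^{\res}_1(\beta-1,1-\beta)]+\frac{A_{\alpha\beta}}{24},
\end{align*}
where we used $\oH^{\res}_1(0)=\oM_{1,1}$ and $\int_{\oM_{1,1}}\lambda_1=\frac1{24}$.

A residueless differential on $\CP^1$ whose poles are two double poles at $0$ and $\infty$ is, after rescaling the coordinate, proportional to $(1-z^{-2})dz$. Its zeros $\pm1$ are simple and are exchanged by $z\mapsto-z$. Hence $A_{1,3}=0$ and $A_{2,2}=1$.

For $\alpha=\beta=2$ the product of integrals vanishes, since it involves the order $-1$. So $B_{2,2}=\frac1{24}$. For $(\alpha,\beta)=(1,3)$ the first factor is $1$ by \eqref{eq:three points}. A curve $(E;x_1,x_2)$ lies in $\cH^{\res}_1(2,-2)$ exactly when $x_1-x_2$ is one of the three points of order two. This locus therefore has degree $3$ over $\cM_{1,1}$, and $B_{1,3}=\frac3{24}$.
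\end{proof}

\subsubsection{Step 2 of the proof: the KP hierarchy is admissible}

Now let $v_\alpha:=-\frac1\alpha w_\alpha$ and $D_\beta:=\frac1\beta\pd/\pd T_\beta$. Commutativity and homogeneity were noted above. Taking the residue of $\pd L/\pd T_\beta=[L,(L^\beta)_-]$ gives $\pd w_1/\pd T_\beta=\pd_xw_\beta$, which is \eqref{eq:A1}.

We have $(L^2)_+=\pd_x^2+2f_1$, and the operator $[f_1,f_j\pd_x^{-j}]$ has order $-j-1$. Hence $\pd f_\alpha/\pd T_2-2f_{\alpha+1}^{(1)}\in\cR_f^{\le\alpha}$. By \eqref{eq:w triangular}, Remark~\ref{remark:triangular} applies with $y_\alpha=-f_\alpha$ and gives \eqref{eq:A2}.

Finally, direct computation gives
\begin{gather*}
w_1=f_1,\qquad w_2=2f_2+f_1^{(1)},\qquad w_3=3f_3+3f_2^{(1)}+f_1^{(2)}+3f_1^2,\\
\frac{\pd f_1}{\pd T_2}=2f_2^{(1)}+f_1^{(2)},\qquad\frac{\pd f_2}{\pd T_2}=2f_3^{(1)}+f_2^{(2)}+2f_1f_1^{(1)}.
\end{gather*}
Therefore
$$
\frac{\pd w_2}{\pd T_2}=\pd_x\left(4f_3+4f_2^{(1)}+f_1^{(2)}+2f_1^2\right)=\pd_x\Big(\frac43w_3-2w_1^2-\frac13w_1^{(2)}\Big),
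$$
and multiplying by $-\frac14$ we get \eqref{eq:A3}.

\subsubsection{Step 3 of the proof: the KP equation determines all the flows}

By Steps 1 and 2, Theorem~\ref{theorem:main} is a consequence of the following statement.

\begin{theorem}\label{theorem:uniqueness}
Any two admissible sequences coincide.
\end{theorem}
\begin{proof}
Let $(D_\beta)_{\beta\ge1}$ be admissible. The operator
$$
K:=D_2^2-\pd_xD_3+\frac1{12}\pd_x^4
$$
on $\cR_v$ commutes with $\pd_x$ and with every $D_\beta$. From \eqref{eq:A1} and \eqref{eq:A3} we get the KP equation $Kv_1=\frac12\pd_x^2(v_1^2)$. Applying $D_\alpha$ to it gives $\pd_xKv_\alpha=\pd_x^2(v_1v_\alpha^{(1)})$. As $\pd_x$ is injective in positive degree,
\begin{equation}\label{eq:linearized}
Kv_\alpha^{(k)}=\pd_x^{k+1}\left(v_1v_\alpha^{(1)}\right),\qquad\alpha\ge1,\quad k\ge0.
\end{equation}

Let $\cR_n\subset\cR_v$ be the span of the monomials with $n$ factors. By homogeneity $D_\beta v_\alpha$ has no constant term. So we can write $D_\beta=\sum_{m\ge0}D_{\beta,m}$ and $K=\sum_{m\ge0}K_m$, where the terms with index $m$ map each $\cR_n$ to $\cR_{n+m}$. The $D_{\beta,m}$ are derivations commuting with $\pd_x$, and the linear parts $D_{\beta,0}$ commute with each other. By \eqref{eq:linearized}, the restriction of $K$ to $\cR_1$ takes values in $\cR_2$ and is the same for all admissible sequences. For $f\in\cR_1$ and $n\ge1$, the component of $KD_\beta f=D_\beta Kf$ in $\cR_{n+1}$ reads
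\begin{equation}\label{eq:key}
K_0D_{\beta,n}f=D_{\beta,n-1}Kf-\sum_{m=1}^nK_mD_{\beta,n-m}f.
\end{equation}

\medskip

To use this identity we pass to symbols. By \eqref{eq:A2} and homogeneity, $D_{2,0}v_\alpha-v_{\alpha+1}^{(1)}\in\pd_x^2\cR_1$. Thus $\Theta:=\pd_x^{-1}D_{2,0}$ is a well-defined operator on $\cR_1$, and $\Theta^{\alpha-1}v_1-v_\alpha$ is a linear combination of the $v_{\alpha-j}^{(j)}$ with $j\ge1$. It follows that the elements $\pd_x^k\Theta^lv_1$, for $k,l\ge0$, form a basis of $\cR_1$. We identify $\cR_1$ with $\mbC[p,q]$ by
$$
\pd_x^k\Theta^lv_1\longmapsto(p-q)^k\Big(\frac{p+q}2\Big)^l.
$$
Then $v_\alpha$ corresponds to a polynomial $h_\alpha(p,q)$ with $h_\alpha(p,p)=p^{\alpha-1}$. On $\cR_1$ the operator $D_{\beta,0}$ commutes with $\pd_x$ and $\Theta$, so by \eqref{eq:A1} it is multiplication by $\Omega_\beta:=(p-q)h_\beta$. We have
\begin{equation}\label{eq:first three}
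\Omega_1=p-q,\qquad\Omega_2=\frac{p^2-q^2}2,\qquad\Omega_3=\frac{p^3-q^3}3.
\end{equation}
The first two formulas hold by construction. The third follows from $\Omega_2^2-\Omega_1\Omega_3+\frac1{12}\Omega_1^4=0$, which says that $K_0$ vanishes on $\cR_1$.

Next, embed $\cR_n=\mathrm{Sym}^n\cR_1$ in $\mbC[p_1,q_1,\ldots,p_n,q_n]$ by sending a product $\varphi_1\cdots\varphi_n$ of elements of $\cR_1$ to its \emph{symbol} $\sum_{\rho\in S_n}\prod_{i=1}^n\varphi_{\rho(i)}(p_i,q_i)$. By the Leibniz rule, $D_{\beta,0}$ multiplies symbols by $\Sigma_\beta:=\sum_{i=1}^n\Omega_\beta(p_i,q_i)$, and $\pd_x$ multiplies them by $\Sigma_1$. Hence $K_0$ multiplies them by
$$
N_n:=\Sigma_2^2-\Sigma_1\Sigma_3+\frac1{12}\Sigma_1^4.
$$

\medskip

\underline{\it The linear terms}. Restrict the symbols of elements of $\cR_2$ to $(p_1,q_1,p_2,q_2)=(p,r,r,q)$. By \eqref{eq:first three}, $\Sigma_\beta$ restricts to $\Omega_\beta(p,q)$ for $\beta\le3$, so $N_2$ restricts to $N_1=0$. For $f\in\cR_1=\mbC[p,q]$, let $\Phi(f)\in\mbC[p,q,r]$ be the restricted symbol of $Kf$. For $n=1$ the left-hand side of \eqref{eq:key} restricts to zero, and we are left with
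\begin{equation}\label{eq:Phi}
\Phi(\Omega_\beta f)=\big(\Omega_\beta(p,r)+\Omega_\beta(r,q)\big)\Phi(f),\qquad\beta\ge1.
\end{equation}
The cases $\beta=1,2$ say that $\Phi$ commutes with multiplication by $p-q$ and by $p^2-q^2$. Cancelling $p-q$, we see that it also commutes with multiplication by $p+q$, so $\Phi$ is $\mbC[p,q]$-linear. The KP equation gives $\Phi(1)=(p-q)^2\ne0$. Therefore \eqref{eq:Phi} with $f=1$ becomes
$$
\Omega_\beta(p,q)=\Omega_\beta(p,r)+\Omega_\beta(r,q).
$$
Differentiating with respect to $p$ and then setting $r=p$, we find $\pd_p\Omega_\beta(p,q)=h_\beta(p,p)=p^{\beta-1}$. Since $\Omega_\beta(q,q)=0$,
\begin{equation}\label{eq:dispersion}
\Omega_\beta=\frac{p^\beta-q^\beta}\beta,\qquad h_\beta=\frac{p^\beta-q^\beta}{\beta(p-q)},\qquad\beta\ge1.
\end{equation}
So neither the identification $v_\alpha^{(k)}\mapsto(p-q)^kh_\alpha$ nor the multipliers $\Omega_\beta$ depend on the admissible sequence. Hence the derivations $D_{\beta,0}$ do not depend on it either.\\

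\underline{\it The nonlinear terms}. Let $n\ge1$, and suppose that two admissible sequences have the same $D_{\beta,m}$ for all $\beta$ and all $m<n$. Then they have the same $K_m$ for $m<n$. On the right-hand side of \eqref{eq:key} the operators $K$ and $K_n$ are applied only to elements of $\cR_1$, where they are given by \eqref{eq:linearized}. So $K_0D_{\beta,n}f$ is the same for both sequences. But $K_0$ is injective on $\cR_{n+1}$, because $N_{n+1}$ is a nonzero polynomial: at the point where $p_1=1$, $p_2=-1$ and all other variables vanish, we have $\Sigma_1=0$, $\Sigma_2=1$ and $N_{n+1}=1$. Thus the two derivations $D_{\beta,n}$ agree on $\cR_1$, and hence everywhere. Induction on $n$ completes the proof of Theorem~\ref{theorem:uniqueness}, and with it that of Theorem~\ref{theorem:main}.
\end{proof}

\begin{example}
Formula \eqref{eq:dispersion} gives $\frac{p+q}2h_\alpha\equiv h_{\alpha+1}-\frac{\alpha-1}{12}(p-q)^2h_{\alpha-1}$ modulo $(p-q)^4$, for $\alpha\ge2$. The linear part of $\pd v_\alpha/\pd t^2$ therefore begins with $v_{\alpha+1}^{(1)}-\frac{\alpha-1}{12}v_{\alpha-1}^{(3)}$. In \cite{BRZ24} these coefficients are an input of the reconstruction, and are computed separately for the two hierarchies.
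\end{example}

\begin{remark}
The residue of a commutator of pseudo-differential operators is a total derivative. Hence $\pd w_\alpha/\pd T_\beta=\res[(L^\beta)_+,L^\alpha]=\pd_xR_{\alpha\beta}$ for a unique $R_{\alpha\beta}\in\cR_w$ of degree $\alpha+\beta$. By Theorem~\ref{theorem:main}, $\pd v_\alpha/\pd t^\beta=\pd_xQ_{\alpha\beta}$ with $Q_{\alpha\beta}=-\frac1{\alpha\beta}R_{\alpha\beta}\big|_{w_\gamma=-\gamma v_\gamma}$. This is the form in which the two systems are written in \cite{BRZ24}.
\end{remark}

\end{document}
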